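# Thermal Scrambling Bounds beyond the Chaos Strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic system of $N$ degrees of freedom is expected to need a time of order $\log N$ to hide a local perturbation. For the Sachdev–Ye–Kitaev (SYK) model in its Gibbs state, Ma, Li and Deng proved that this time is at least $(1-\epsilon)[\beta/(2\pi)]\log N$, the value set by the chaos bound. We increase the leading coefficient at every fixed temperature. For each even interaction order $q\ge4$, with probability tending to one, the regularized and unregularized out-of-time-order correlators of any fixed pair of Majorana modes stay small until $(1-\epsilon)[\beta_*/(2\pi)]\log N$. Here $\beta_*$ is the width of the strip in which the large-$N$ two-point function is analytic. We prove $\beta_*>\beta+2/[(q-1)J]$, so at finite coupling the scrambling time exceeds the chaos-bound value by a multiple of $\log N$. The proof uses two static estimates: the operator size of the thermofield double concentrates exponentially in $N$, and the finite-$N$ spectral function keeps its large-$N$ decay rate up to frequencies of order $N$.

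## I. Introduction

The fast-scrambling conjecture states that hiding a local perturbation among $N$ degrees of freedom takes a time of order at least $\beta\log N$ [1,2]. Maldacena, Shenker and Stanford bounded the growth rate of thermal out-of-time-order correlators (OTOCs) by $2\pi/\beta$, under a factorization assumption [3]. Ma, Li and Deng removed that assumption for the quartic SYK model [4] and for random spin systems, proving a scrambling time of at least $(1-\epsilon)[\beta/(2\pi)]\log N$ at every fixed temperature [5]. Large-$N$ calculations indicate that the SYK model reaches the rate $2\pi/\beta$ only at infinite coupling [6]. Can the coefficient $\beta/(2\pi)$ be rigorously improved at finite coupling, as discussed in Ref. [5]?

So far this was possible only near infinite temperature. Operator-growth estimates give a time of order $J^{-1}\log N$ in states that do not depend on the couplings [7,8]. In the Gibbs state, Ref. [5] used the Jacobian bound of Ref. [9] to obtain a window shorter than $(\log N)/(266J)$ for $\beta J<4/133$.

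The two-point function suggests a better coefficient. If it is analytic in a strip of width $\beta_*$, the Lyapunov exponent should obey $\lambda_L\le2\pi/\beta_*$. Parker et al. proved this at infinite temperature, conjectured it in general, and found equality in the large-$q$ SYK model [10]. Avdoshkin and Dymarsky gave a finite-temperature argument [11]. Gu, Kitaev and Zhang derived the inequality at large $N$, assuming one dominant scrambling mode, by continuing matrix elements of an effective size operator beyond the thermal strip [12]. Their mechanism is the closest precedent for ours. None of these works controls thermal OTOCs of the finite-$N$ model up to times of order $\log N$.

In this work we prove the finite-$N$ bound with coefficient $\beta_*/(2\pi)$. We project the evolving operator onto atypical operator sizes. If the size of the thermal state concentrates exponentially, this projection is exponentially small on a segment of imaginary times. It is also bounded on a strip wider than the chaos strip. Analyticity then keeps it small for a longer time than the chaos strip alone would give (Theorem 1).

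We verify both inputs for the SYK model at every temperature (Theorem 2). The existence of the large-$N$ two-point function is taken from He [13]. Schmidhuber and Zlokapa proved concentration of the two-point field by a cavity method for $q=4$ [14]. We need moments of order proportional to $N$, with additional insertions, and we give an independent proof for all $q$ based on reflection positivity.

## II. Thermal OTOCs and main results

Let $N$ be even and let $\gamma_1,\dots,\gamma_N$ act on $\mathbb C^{2^{N/2}}$ with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. Write $\gamma_E$ for the ordered product over a set $E$. For fixed even $q\ge4$, the SYK Hamiltonian is

$$H=i^{q/2}J_N\sum_{|E|=q}g_E\gamma_E,\qquad J_N^2=\frac{(q-1)!\,J^2}{N^{q-1}},\tag{1}$$

with independent standard Gaussians $g_E$. The case $q=4$ is the model of Ref. [5]. Put $Z=\operatorname{Tr}e^{-\beta H}$, $\rho=e^{-\beta H}/Z$, $X(z)=e^{izH}Xe^{-izH}$ and $K_{ij}(t)=\{\gamma_i(t),\gamma_j\}$. The regularized and unregularized OTOCs are

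$$C^{\rm r}_{ij}=\operatorname{Tr}(\sqrt\rho K_{ij}\sqrt\rho K_{ij}),\qquad C^{\rm u}_{ij}=\operatorname{Tr}(\rho K_{ij}^2).\tag{2}$$

Both lie in $[0,4]$. Their target averages are $\overline C{}^x_i=N^{-1}\sum_jC^x_{ij}$. The scrambling time $t_c$ is the first time at which the chosen OTOC reaches a fixed threshold $c>0$.

*Thermal size.* Let $\Phi(f)=\mathbb E[Zf]/\mathbb EZ$ be the annealed average. We regard coupling-dependent operators as vectors, with inner product $(X|X')=\mathbb E\operatorname{Tr}(X^\dagger X')/\mathbb EZ$ and norm $\|\cdot\|$. The Liouvillian $L=[H,\cdot]$ is self-adjoint on this space. For a fixed source $i$, define

$$R=e^{-\beta H/2},\qquad \psi(z)=e^{-\beta H/4}\gamma_i(z)e^{-\beta H/4}=e^{izL}\psi(0).$$

Then $\|R\|=1$, and $\|\psi(t)\|\le1$ for real $t$. Let $W$ be the spectral measure of $L$ in $\psi(0)$. It is symmetric, and

$$\int e^{a\omega}dW=\frac{\mathbb E\operatorname{Tr}\big(e^{-(\beta/2-a)H}\gamma_ie^{-(\beta/2+a)H}\gamma_i\big)}{\mathbb EZ}.\tag{3}$$

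Following Refs. [5,15], we measure size by $QX=\pm N^{-1}\sum_a\gamma_aX\gamma_a$, with the upper sign for even $X$ and the lower sign for odd $X$. Since $Q\gamma_E=(1-2|E|/N)\gamma_E$, $Q$ is a self-adjoint contraction. Finally, let $p_\beta(s)=(2/\beta)\operatorname{sech}(2\pi s/\beta)$.

**Theorem 1 (Size concentration widens the strip).** *Let $H$ be any even Hamiltonian, deterministic or random, with $\mathbb EZ<\infty$. Let $b\ge\beta$, $M\ge1$, $|m|\le1$, $\delta,\Omega>0$, and let $k\ge2$ be even. Suppose that*

$$(X|(Q-m)^kX)\le4\delta^k\quad\text{for }X=R\text{ and }X=\psi(i\tau),\ |\tau|\le\beta/8,\tag{4}$$

$$\int_{|\omega|\le\Omega}e^{b|\omega|/2}\,dW\le M^2.\tag{5}$$

*Then for all real $t$,*

$$\int p_\beta(s-t)\,\Phi\big(\overline C{}^{\rm r}_i(s)\big)\,ds\le8\delta+22M\exp\Big[-\frac{\beta\min(k,\beta\Omega)}{32\,b}\,e^{-2\pi|t|/b}\Big].\tag{6}$$

Both hypotheses are static. If $k$ and $\beta\Omega$ are of order $N$, the last term stays small until time $[b/(2\pi)]\log N-O(1)$.

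*Two-point function.* By Ref. [13], there is a unique function $G_*(\tau)=\int e^{-\omega\tau}d\mu(\omega)$, with $\mu$ a probability measure and $G_*(\beta-\tau)=G_*(\tau)$, that solves the Schwinger–Dyson equation

$$G_*'(\tau)=2J^2\Big[\int_0^\tau G_*(\tau-u)^{q-1}G_*(u)\,du-\int_\tau^\beta G_*(u-\tau)^{q-1}G_*(u)\,du\Big]\tag{7}$$

on $(0,\beta)$. It satisfies $0<G_*\le1$ there. Define

$$\tau_*=\sup\Big\{\tau\ge0:\int e^{\omega\tau}d\mu<\infty\Big\},\qquad\beta_*=\beta+2\tau_*.$$

Thus $G_*$ is analytic for $-\tau_*<\operatorname{Re}\tau<\beta+\tau_*$, a strip of width $\beta_*$.

**Theorem 2 (SYK model).** *Fix even $q\ge4$, $\beta J>0$, $c>0$ and $0<b<\beta_*$. For fixed distinct $i,j$, as $N\to\infty$,*

$$\Pr\Big[\sup_{0\le t\le\frac b{2\pi}\log N}C^x_{ij}(t)\ge c\Big]\to0,\qquad x\in\{\mathrm r,\mathrm u\}.\tag{8}$$

*The same holds for the target averages $\overline C{}^x_i$.*

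**Proposition 1 (Width of the strip).** *At every temperature, $\tau_*>1/[(q-1)J]$.*

Together these give, with probability tending to one,

$$t_c\ge\Big[\frac\beta{2\pi}+\frac1{\pi(q-1)J}\Big]\log N.\tag{9}$$

For $q=4$ the coefficient is $\beta/(2\pi)+1/(3\pi J)$. It exceeds both SYK bounds of Ref. [5] at every temperature where they apply.

Section III proves Theorem 1, and Sec. IV deduces Theorem 2. The static estimates are proved in Appendices A and B, Proposition 1 in Appendix C, and two transfer estimates in Appendix D.

## III. Size concentration and the wide strip

*From the OTOC to the size.* We start from the Poisson identity of Ref. [5]. The function $F(z)=(\psi(\bar z)|Q\psi(z))$ is bounded and analytic for $|\operatorname{Im}z|\le\beta/4$, and real on the real axis. Hence

$$F(t)=\int p_\beta(s-t)\operatorname{Re}F(s+i\beta/4)\,ds.$$

Expanding Eq. (2) gives

$$\Phi\big(\overline C{}^{\rm r}_i(s)\big)=2\big(\gamma_i(s)R\gamma_i(s)\big|QR\big)-2\operatorname{Re}F(s+i\beta/4).$$

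The overlap $(\gamma_i(s)R\gamma_i(s)|R)$ equals $\|\psi(t)\|^2$ for all real $s,t$. We may therefore replace $Q$ by $Q-m$ in the difference, and Cauchy–Schwarz gives

$$\int p_\beta(s-t)\,\Phi\big(\overline C{}^{\rm r}_i(s)\big)\,ds\le2\|(Q-m)R\|+2\|(Q-m)\psi(t)\|.\tag{10}$$

By Eq. (4) and Jensen's inequality, $\|(Q-m)R\|\le2\delta$.

*Atypical sizes.* Let $P$ be the spectral projection of $Q$ onto $\{|Q-m|>2\delta\}$, and put $n=\min(k,\beta\Omega)$. Equation (4) gives $\|P\psi(i\tau)\|\le2\cdot2^{-k/2}$ for $|\tau|\le\beta/8$.

Let $\psi_\Omega=\mathbf 1_{|L|\le\Omega}\,\psi$. Equation (3) at $a=\pm\beta/2$ gives $\int e^{\beta|\omega|/2}dW\le2$. Therefore

$$\|\psi(z)-\psi_\Omega(z)\|^2\le2e^{-\beta\Omega/4}\qquad(|\operatorname{Im}z|\le\beta/8).$$

The entire function $P\psi_\Omega(z)$ thus has norm at most $4e^{-n/8}$ on the segment $i[-\beta/8,\beta/8]$. By Eq. (5), it has norm at most $M$ on the strip $|\operatorname{Im}z|\le b/4$.

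*Continuation to real time.* By symmetry take $t\ge0$. The map $\sinh(2\pi z/b)$ sends the right half of this strip onto a half-plane. The harmonic measure of the segment, seen from $t$, is therefore

$$w=\frac2\pi\arctan\frac{\sin(\pi\beta/4b)}{\sinh(2\pi t/b)}\ge\frac\beta{4b}e^{-2\pi t/b}.$$

The two-constants theorem gives $\|P\psi_\Omega(t)\|\le4Me^{-nw/8}$. Since $Q-m$ has operator norm at most two,

$$\|(Q-m)\psi(t)\|\le2\delta+2\|P\psi(t)\|\le2\delta+11Me^{-nw/8}.$$

Inserting this in Eq. (10) proves Theorem 1. $\square$

Continuation of a polynomially small quantity reaches only times of order $\log\log N$ [5]. Here it reaches $\log N$ because the continued quantity is exponentially small.

## IV. SYK scrambling is slower than the chaos bound

**Proposition 2 (Static inputs).** *Fix $q$ and $\beta J$ in Eq. (1).*

*(i) There are $A,\delta_0>0$ such that Eq. (4) holds, with $m=G_*(\beta/2)$, for all $\delta\le\delta_0$ and all even $k$ with $\delta^{-A}\le k\le\delta^AN$.*

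*(ii) For each $b<\beta_*$ there are $M\ge1$ and $c_b>0$, independent of $N$, such that Eq. (5) holds with $\beta\Omega=c_bN$.*

Part (i) is a large-deviation estimate for a Euclidean path integral that has no positive weight. In Appendix A we maximize over weak perturbations of that integral. A maximizer yields an approximate solution of the Schwinger–Dyson equation, and reflection positivity forces this solution to be close to $G_*$. Part (ii) follows by using the equation of motion to move two insertions past each other in imaginary time (Appendix B).

*The annealed OTOC.* Fix $b_1$ with $\max(b,\beta)<b_1<\beta_*$, and apply Theorem 1 with width $b_1$. Put

$$\delta=\big(e^{2\pi|t|/b_1}/N\big)^{1/(3A)},$$

and let $k$ be the largest even integer not exceeding $\delta^AN=\delta^{-2A}e^{2\pi|t|/b_1}$. For small $\delta$, Proposition 2 applies, and the last term of Eq. (6) is exponentially small in $\delta^{-2A}$. Otherwise we use $\overline C{}^{\rm r}_i\le4$. In both cases

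$$\int p_\beta(s-t)\,\Phi\big(\overline C{}^{\rm r}_i(s)\big)\,ds\le C\big(e^{2\pi|t|/b_1}/N\big)^{1/(3A)}.\tag{11}$$

By permutation symmetry, $\Phi(C^{\rm r}_{ij})\le\frac N{N-1}\Phi(\overline C{}^{\rm r}_i)$ for $j\ne i$. Let $T=[b/(2\pi)]\log N$. Summing Eq. (11) over $t=0,\beta,2\beta,\dots$ up to $T+\beta$ gives

$$\Phi\Big(\int_0^{T+\beta}C^{\rm r}_{ij}(s)\,ds\Big)\le CN^{-(1-b/b_1)/(3A)}\to0.\tag{12}$$

*First crossings.* Let $\nu_a^2=\operatorname{Tr}(\rho[H,\gamma_a]^\dagger[H,\gamma_a])$. The function $C^{\rm r}_{ij}$ is Lipschitz with constant $8\nu_i$ (Ref. [5], Appendix A). On the event $\nu_i,\nu_j\le\nu$, a crossing of $c$ in $[0,T]$ therefore makes the integral in Eq. (12) at least $(c/2)\min(\beta,c/16\nu)$. On the same event, a crossing by $C^{\rm u}_{ij}$ implies a crossing by $C^{\rm r}_{ij}$ of a threshold independent of $N$ (Appendix D).

Appendix D also shows that $\Phi(\nu_a^2)$ is bounded. We apply Markov's inequality and let first $N\to\infty$, then $\nu\to\infty$. The crossing event $\mathcal E$ in Eq. (8) then satisfies $\Phi(\mathbf 1_{\mathcal E})\to0$.

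*Removing the annealed weight.* Every state obeys $\sum_E|\operatorname{Tr}\rho\gamma_E|^2\le\binom N{q-1}/q$ (Ref. [13], Lemma 2.1). Thus $\log Z$ is a Lipschitz function of the couplings with constant $\beta J/\sqrt q$. Gaussian concentration gives $\sup_N\Pr(Z<\zeta\,\mathbb EZ)\to0$ as $\zeta\to0$. Since

$$\Pr(\mathcal E)\le\zeta^{-1}\Phi(\mathbf 1_{\mathcal E})+\Pr(Z<\zeta\,\mathbb EZ),$$

Eq. (8) follows. The OTOCs are bounded, so $\mathbb E\sup_{[0,T]}C^x_{ij}\to0$ for $j\ne i$. Averaging over $j$ gives the statement for $\overline C{}^x_i$ and completes the proof of Theorem 2. $\square$

## V. Discussion

The coefficient $\beta/(2\pi)$ is not optimal for the SYK model at any fixed temperature. The improved coefficient is determined by the equilibrium two-point function alone. It stays positive as $\beta\to0$. At low temperature, Eq. (9) has the form $\beta/(2\pi)+\text{const}/J$ that large-$N$ calculations predict for $1/\lambda_L$ [6].

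The result has three limitations. First, we prove no upper bound on the scrambling time. Large-$N$ calculations give $\lambda_L=2\pi/\beta_*$ as $q\to\infty$ [10], but a strict inequality at $q=4$ [12,16], so our coefficient is not expected to be optimal at finite $q$. Second, $\beta J$ is fixed and our constants are not uniform in it. Third, we do not improve the random-spin theorem of Ref. [5]. Our concentration argument uses uniqueness of the large-$N$ solution, which can fail at phase coexistence. Theorem 1 applies to any Majorana Hamiltonian for which Eqs. (4) and (5) can be checked.

## Appendix A: Moments of the bilocal field

In Appendices A and B we set $\beta=1$ and write $\lambda=2\beta^2J^2$. Constants $C$ and $\kappa\in(0,1]$ depend only on $q$ and $\beta J$ unless stated otherwise, and may change between lines.

### 1. Time-ordered correlators

Let $\chi_a(\tau)$ be anticommuting symbols with $\chi_a(\tau+1)=-\chi_a(\tau)$. For $1>\tau_1>\dots>\tau_n\ge0$, set

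$$\langle\chi_{a_1}(\tau_1)\cdots\chi_{a_n}(\tau_n)\rangle=\frac{\mathbb E\operatorname{Tr}\big(e^{-(1-\tau_1)H}\gamma_{a_1}e^{-(\tau_1-\tau_2)H}\cdots\gamma_{a_n}e^{-\tau_nH}\big)}{\mathbb EZ}.$$

We extend this antisymmetrically and linearly. At coinciding times we average over all infinitesimal splittings, so bounds that are uniform over distinct times also hold there. A *monomial* $S$ is a product of $|S|$ symbols. Hölder's inequality gives $|\langle S\rangle|\le1$, and $\langle\cdot\rangle$ is invariant under rotations of the time circle.

Let $\Theta$ be the antilinear, order-reversing map with $\Theta\chi_a(\tau)=\chi_a(1-\tau)$. Then $\langle\Theta X\rangle=\overline{\langle X\rangle}$. If $X$ has all its times in $(0,\frac12)$, let $\hat X$ be $e^{-H/2}$ with the corresponding insertions. For two such elements,

$$\langle\Theta X\cdot X'\rangle=(\hat X|\hat X').\tag{A1}$$

This is reflection positivity. By rotation it holds about every diameter.

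A *pair* is $x=(\tau,\tau')$ with $0<\tau-\tau'<1$, and $\tau-\tau'$ is its length. Kernels on pairs are extended antisymmetrically and antiperiodically. Define

$$\mathcal G(x)=\frac1N\sum_a\chi_a(\tau)\chi_a(\tau'),\qquad G_*(x)=G_*(\tau-\tau'),\qquad Y=\mathcal G-G_*.$$

These elements are even, so they commute.

**Proposition A.1.** *There are $A,\delta_0>0$ such that, for $\delta\le\delta_0$ and $\delta^{-A}\le k\le\delta^AN$, all pairs $x_l$ and all monomials $S$ satisfy*

$$|\langle Y(x_1)\cdots Y(x_k)S\rangle|\le2^{|S|}\delta^k.$$

This implies Proposition 2(i). Take $X=1$ or $X=\chi_i(\frac14-\tau)$, so that $\hat X=R$ or $\psi(i\tau)$. As $\epsilon\to0$, multiplying $X$ by $\mathcal G(\frac12-\epsilon,\epsilon)$ applies $Q$ to $\hat X$. With $k$ nested pairs of this form and $S=\Theta X\cdot X$, Eq. (A1) gives Eq. (4).

### 2. The equation of motion

Let $(X*X')(\tau,\tau')=\int_0^1X(\tau,s)X'(s,\tau')\,ds$. With pointwise powers, put

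$$V(X)=\lambda\big(X^{q-1}*X,\ -X*X^{q-1}\big).$$

Equation (7) reads $\nabla G_*=V(G_*)$, the gradient being taken in $(\tau,\tau')$.

**Lemma A.2.** *For a monomial $S$, $\nabla\langle\mathcal G(x)S\rangle=\langle V(\mathcal G)(x)S\rangle$, except where one end of $x$ passes a factor $\chi_a(s)$ of $S$. There the function jumps by $\pm(2/N)\langle S'\rangle$, where $S'$ is $S$ with that factor moved to the other end of $x$.*

*Proof.* Differentiating $\chi_a(\tau)$ inserts $[H,\gamma_a]$. For $E=\{a\}\cup F$, write $\gamma_E=\pm\gamma_a\gamma_F$ and use $[\gamma_a\gamma_F,\gamma_a]=-2\gamma_F$. Gaussian integration by parts then replaces $\partial_\tau\chi_a(\tau)$ by

$$2i^qJ_N^2\sum_F\int_0^1\chi_F(\tau)\chi_a(s)\chi_F(s)\,ds=2J_N^2\sum_F\int_0^1\prod_{l\in F}\chi_l(\tau)\chi_l(s)\;\chi_a(s)\,ds.$$

Terms with a repeated index vanish because $\chi_l(s)^2=0$. The sum over $F$ is therefore $[N\mathcal G(\tau,s)]^{q-1}/(q-1)!$, which gives the first component of $V$. The second follows by antisymmetry. The jumps come from $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. $\square$

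For a periodic, piecewise linear function $\eta$, put $X^a(u,u')=X(u+a\eta(u),u'+a\eta(u'))$. For small real $a$, a change of variables turns $\nabla X=V(X)$ into the ordinary differential equation $\partial_aX^a=F_a(X^a)$, where

$$F_a(X)(u,u')=\lambda\int_0^1\big[\eta(u)X(u,s)^{q-1}X(s,u')-\eta(u')X(u,s)X(s,u')^{q-1}\big](1+a\eta'(s))\,ds.\tag{A2}$$

### 3. Propagation of smallness

Fix a power of two $K\ge\max(4,\,q\lambda8^q)$, and cut the circle into $K$ equal *cells*. Let $D$ be the set of pairs contained in a single cell.

Give each monomial $S$ the weight $3^{|S|}$, and let $|||\cdot|||$ be the resulting weighted $\ell^1$ norm on sums and integrals of monomials. For a linear functional $\ell$, define

$$[X]=\sup_S3^{-|S|}|\ell(XS)|.$$

Then $[XX']\le[X]\,|||X'|||$. We call $\ell$ *$\varepsilon$-admissible* if $|\ell(S)|\le2^{|S|}$ for all monomials, and if

$$\Big[\mathcal G(x_1)-\mathcal G(x_0)-\int_{x_0}^{x_1}V(\mathcal G)\cdot dx\Big]\le\varepsilon\tag{A3}$$

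for every straight segment of pairs along which each end moves by at most one.

**Lemma A.3.** *Let $\ell$ be $\varepsilon$-admissible. Let $G$ be either $G_*$ or, if $|\ell(1)|\ge\frac12$, the kernel $\ell(\mathcal G)/\ell(1)$. Suppose that for every monomial $S$ the function*

$$h(x)=3^{-|S|}\ell\big((\mathcal G(x)-G(x))S\big)$$

*has $L^2(D)$ norm at most $\varepsilon$. Then $[\mathcal G(x)-G(x)]\le C\varepsilon^\kappa$ for all pairs.*

*Proof.* The function $h$ is bounded, so we may assume $\varepsilon$ small. By Eq. (A3), $|h(x)-h(x')|\le C|x-x'|+C\varepsilon$. Hence $|h|\le C\varepsilon^{1/2}$ on $D$.

Let $|\eta|\le1$ and $|\eta'|\le4K$. Solve $\partial_a\mathcal X^a=F_a(\mathcal X^a)$ with $\mathcal X^0=\mathcal G$, as a power series in $a$. The series is majorized by the solution of $x'=Cx^q$, $x(0)=9$. It therefore converges for complex $|a|\le2r$, with $|||\mathcal X^a|||\le18$, for a fixed $r\le1/(16K)$.

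Let $\Delta$ be the supremum of $[\mathcal G^a(x)-\mathcal X^a(x)]$ over pairs and real $|a|\le r$. Equation (A3) gives $\Delta\le\varepsilon+Cr\Delta$, so $\Delta\le2\varepsilon$ after decreasing $r$. The same series with initial value $G_*$ equals $G_*^a$. Thus $a\mapsto h^a(x)$ agrees on $[-r,r]$, up to $C\varepsilon$, with a holomorphic function bounded by $C$ on $|a|\le2r$.

By the two-constants theorem, a bound $\varepsilon'$ on one half of $[-r,r]$ gives a bound $C(\varepsilon'+\varepsilon)^\kappa$ on the other half. We apply this a bounded number of times. With $\eta\equiv1$ we reach all pairs of length at most $1/(2K)$. With $\eta$ equal to one at one end and zero at the other, we reach all lengths up to $\frac12$. The identity $h(\tau,\tau')=h(\tau'+1,\tau)$ covers the remaining pairs. $\square$

### 4. Symmetric solutions

**Lemma A.4.** *Let $G$ be a scalar kernel with $|G|\le8$ and with $G(\tau+0,\tau)=1$ for almost every $\tau$. Suppose that:*

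*(i) $G(x_1)-G(x_0)=\int V(G)\cdot dx$ up to an error $\varepsilon$, on the segments of Eq. (A3);*

*(ii) $G$ is invariant under rotation by $2/K$;*

*(iii) $\overline{G(\tau,\tau')}=G(1-\tau',1-\tau)$, and $G(1-\tau,\tau')$ is a positive semidefinite kernel on $(0,\frac12)$.*

*Then $|G-G_*|\le C\varepsilon^\kappa$.*

*Proof.* We may assume $\varepsilon$ small.

*Rotation invariance.* We use the fact that a Lipschitz flow has no short periodic orbits [17]. Take $\eta\equiv1$, and let $d=\sup_{a,a'}\|G^a-G^{a'}\|_\infty$. On kernels bounded by $8$, the map $F$ has Lipschitz constant $\Gamma=2q\lambda8^{q-1}\le K/4$. By (i) and (ii), the mean of $F(G^a)$ over a period is $O(\varepsilon)$. Hence $\|F(G^a)\|_\infty\le\Gamma d+C\varepsilon$, and $d\le(2/K)\Gamma d+C\varepsilon$. So $d\le C\varepsilon$.

It follows that $G$ is within $C\varepsilon$ of the average $\tilde G(s)=\int_0^1G(\tau+s,\tau)\,d\tau$. This function is real by (iii), and satisfies $\tilde G(1-s)=\tilde G(s)$ and $\tilde G(0+)=1$.

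*Fourier coefficients.* For $\omega_n=(2n+1)\pi$, $n\ge0$, put

$$g_n=\int_0^1\tilde G\sin(\omega_ns)\,ds,\qquad\sigma_n=\int_0^1\tilde G^{q-1}\sin(\omega_ns)\,ds,\qquad d_n=\omega_n+\lambda\sigma_n.$$

By (i), $\tilde G(s)=1+\lambda\int_0^s\tilde G^{q-1}*\tilde G+O(\varepsilon)$. Taking sine coefficients gives

$$g_nd_n=2+\omega_ne_n,\qquad\sum_ne_n^2\le C\varepsilon^2.\tag{A4}$$

Positivity in (iii) gives

$$\frac{g_n}{\omega_n}=\iint_{(0,1/2)^2}e^{-i\omega_n(\tau-\tau')}\tilde G(\tau+\tau')\,d\tau\,d\tau'\ge-C\varepsilon.$$

If $\omega_n>2\lambda8^{q-1}$, then $d_n\ge\omega_n/2$. For the finitely many other $n$, Eq. (A4) keeps $|g_n|$ bounded away from zero. Then $g_n>0$, and so $d_n\ge\frac18$. Thus $d_n\ge\omega_n/C$ for every $n$.

*Comparison.* The coefficients of $G_*$ obey $g_n^*d_n^*=2$, and $g_n^*>0$ by the spectral representation. Therefore

$$g_n-g_n^*=-\frac{2\lambda(\sigma_n-\sigma_n^*)}{d_nd_n^*}+O(|e_n|),\qquad d_nd_n^*>0.$$

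Parseval's identity yields

$$\int_0^1(\tilde G-G_*)(\tilde G^{q-1}-G_*^{q-1})\,ds=2\sum_n(g_n-g_n^*)(\sigma_n-\sigma_n^*)\le C\varepsilon.$$

The integrand is at least $2^{2-q}|\tilde G-G_*|^q$. Both functions are Lipschitz up to $C\varepsilon$, so this $L^q$ bound implies the uniform bound. $\square$

### 5. Tilted correlators

For complex $f\in L^2(D)$, put $Y(f)=\int_DfY$. Fix $\theta\in[1/N,1]$ and $\delta\in(0,1)$. A *configuration* consists of pairs $x_1,\dots,x_j$, a function $f$ and a monomial $S$. It defines

$$\mathcal C=\delta^{-j}\,2^{-|S|}\,e^{-N\|f\|_2^2/\theta}\;Y(x_1)\cdots Y(x_j)\,e^{NY(f)}S,$$

and its *value* is $|\langle\mathcal C\rangle|$. Let $\mathcal M_k(\theta)\ge1$ be the supremum of the values with $j\le k$. It is finite, because

$$|\langle Y(x_1)\cdots Y(x_j)e^{NY(f)}S\rangle|\le2^je^{2N\|f\|_2}.\tag{A5}$$

The quadratic penalty plays the role of a touching paraboloid in the theory of viscosity solutions [18].

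**Lemma A.5.** *For a configuration with $j\le k$, let $\ell(X)=\langle X\mathcal C\rangle/\mathcal M_k(\theta)$. Then $\ell$ is $\varepsilon$-admissible with*

$$\varepsilon=C\big(\|f\|_2+(1+|S|+j/\delta)/N\big).$$

*With $\Lambda=2\bar f/\theta$, every monomial $S'$ satisfies*

$$\big\|\ell\big((Y(\cdot)-\Lambda(\cdot))S'\big)\big\|_{L^2(D)}\le3\cdot2^{|S'|}(N\theta)^{-1/2}.\tag{A6}$$

*Proof.* Comparing with the configuration that has $S'S$ in place of $S$ gives $|\ell(S')|\le2^{|S'|}$.

To check Eq. (A3), apply Lemma A.2 to each monomial of $S'\mathcal C$ and resum. It suffices to treat times in general position. Each factor is passed at most twice. Relative to $2^{|S'|}$, the jumps contribute as follows.

- A factor of $S'$ or $S$ contributes $O(1/N)$, since moving it preserves the length of the monomial.
- A factor $Y(x_l)$ is replaced by $2/N$ times a bilocal field. Losing this factor costs $1/\delta$, so it contributes $O(1/(N\delta))$.
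- The exponential contributes $N\cdot O(1/N)\int|f|=O(\|f\|_2)$.

Since $|S'|2^{|S'|}\le C3^{|S'|}$, Eq. (A3) follows.

Comparing with the configuration that has $f+g$ in place of $f$ gives

$$\big|\ell\big(e^{N(Y-\Lambda)(g)}S'\big)\big|\le2^{|S'|}e^{N\|g\|_2^2/\theta}.$$

Replace $g$ by $zg$ and apply Cauchy's estimate on the circle $|z|\,\|g\|_2=\sqrt{\theta/N}$. Taking the supremum over $g$ gives Eq. (A6). $\square$

**Lemma A.6.** *With $\varepsilon=\theta+(N\theta)^{-1/2}$, we have $\mathcal M_0(\theta)\le2\exp(CN\theta\varepsilon^\kappa)$.*

*Proof.* Choose a configuration with $j=0$ and value above $\mathcal M_0/2$. By continuity, we may assume that no time of $S$ lies on a cell boundary. Up to a sign, $\mathcal C$ is then a product of $K$ factors, one in each cell.

*Symmetrization.* We use the chessboard argument of Ref. [19]. Consider the finitely many configurations obtained by placing these factors or their reflections in the cells, and choose one of largest value. Cut it along any diameter through cell boundaries. By Eq. (A1) and Cauchy–Schwarz, its value is at most the geometric mean of the values of the two doubled halves. Both doubled halves are therefore maximizers as well.

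Doubling $\log_2K$ times produces a configuration of value above $\mathcal M_0/2$ in which each cell is the reflection of its neighbors. We call it $\mathcal C$ from now on. With a suitable sign, $\mathcal C=\Theta X\cdot X$ for some $X$ supported in $(0,\frac12)$. Rotation by $2/K$ maps $\mathcal C$ to $\pm\mathcal C$, and the sign is positive because $\langle\mathcal C\rangle\ne0$.

*The approximate solution.* The functional $\ell$ of this configuration has $\ell(1)\ge\frac12$. Equation (A5) gives $\|f\|_2\le C\theta$ and $|S|\le CN\theta$, so $\ell$ is $C\varepsilon$-admissible. Let $G=\ell(\mathcal G)/\ell(1)$, so that $|G|\le8$. Equation (A6) with $S'=1$ gives

$$\|G-G_*-\Lambda\|_{L^2(D)}\le C\varepsilon.\tag{A7}$$

Equations (A6) and (A7) verify the hypothesis of Lemma A.3. Hence $[\mathcal G-G]\le C\varepsilon^\kappa$, and we may replace each $\mathcal G$ by $G$ in Eq. (A3). This proves hypothesis (i) of Lemma A.4, with error $C\varepsilon^\kappa$.

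Hypothesis (ii) and the symmetry in (iii) follow from the symmetries of $\mathcal C$. For positivity, let $\xi_a=\int_0^{1/2}\varphi(\tau)\chi_a(\tau)\,d\tau$ with any test function $\varphi$. Then

$$\langle\Theta\xi_a\cdot\xi_a\,\mathcal C\rangle=\langle\Theta(\xi_aX)\cdot\xi_aX\rangle\ge0,$$

and we sum over $a$. Finally, $\gamma_a^2=1$ gives $G(\tau+0,\tau)=1$ whenever $\tau$ is not a time of $S$.

Lemma A.4 now gives $|G-G_*|\le C\varepsilon^\kappa$. By Eq. (A7), $\|f\|_2=\theta\|\Lambda\|_2/2\le C\theta\varepsilon^\kappa$. Equation (A5) then gives $\mathcal M_0\le2e^{2N\|f\|_2}$, which is the claim. $\square$

### 6. Proof of Proposition A.1

Fix $\kappa$ as the smaller of the exponents in Lemmas A.3 and A.6. Set

$$B=6/\kappa,\qquad A=4B/\kappa,\qquad\theta=k/(N\delta^B).$$

For $\delta^{-A}\le k\le\delta^AN$, both $\theta$ and $(N\theta)^{-1/2}$ are at most $\delta^{A/2}$. For small $\delta$, Lemma A.6 therefore gives

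$$\mathcal M_0(\theta),\ \mathcal M_0(2\theta)\le2\exp(Ck\delta^B)\le e^k.$$

Choose a configuration with $j\le k$ and value above $\mathcal M_k(\theta)/2\ge\frac12$. Expanding the factors $Y(x_l)$ into monomials bounds its value by

$$(5/\delta)^k\,\mathcal M_0(2\theta)\,e^{-N\|f\|_2^2/(2\theta)}.$$

Equation (A5) also bounds it by $(2/\delta)^ke^{N\theta}2^{-|S|}$. For small $\delta$ these two bounds imply

$$\|f\|_2/\theta\le\delta^{B/3},\qquad|S|\le CN\theta.$$

Suppose that $j\ge1$, and let $\ell$ be the functional of the configuration with $x_j$ removed. Then $|\ell(Y(x_j))|\ge\delta/2$. On the other hand, Lemma A.5 shows that $\ell$ satisfies the hypotheses of Lemma A.3 with $G=G_*$ and $\varepsilon=C\delta^{B/3}$. Hence $|\ell(Y(x_j))|\le C\delta^2$, a contradiction for small $\delta$.

Thus $j=0$, and $\mathcal M_k(\theta)\le2\mathcal M_0(\theta)\le2e^k$. Taking $f=0$ in the definition of $\mathcal M_k$ gives

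$$|\langle Y(x_1)\cdots Y(x_k)S\rangle|\le2^{|S|}(6\delta)^k.$$

Renaming $6\delta$ as $\delta$ and doubling $A$ proves the proposition. $\square$

## Appendix B: The high-frequency tail at finite N

We prove Proposition 2(ii). Here constants may also depend on $b$. Fix $b/2<r_2<r_1<\beta_*/2$, and let $\eta$ be the tent function with $\eta(0)=0$ and $\eta(\frac12)=1$. Its flow gives the two half-circles the lengths $\frac12+a$ and $\frac12-a$.

The length of a pair becomes $s_+(\frac12+a)+s_-(\frac12-a)$, with $s_\pm\in[0,1]$. For $|\operatorname{Re}a|<\beta_*/2$, its real part lies in $(-\tau_*,1+\tau_*)$. So $G_*^a(x)$ extends analytically to this strip, solves $\partial_aG_*^a=F_a(G_*^a)$ there, and is bounded on $|a|\le r_1$ uniformly in $x$.

Take $k$ pairs with distinct ends. The function $a\mapsto\langle Y^a(x_1)\cdots Y^a(x_k)\rangle$ is analytic near zero. Let $m_{k,n}$ be the supremum, over such pairs, of the modulus of its $n$th Taylor coefficient. The coefficients are continuous in the times within each ordering, so $m_{k,n}$ also bounds them at coinciding times.

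For small real $a$ the flow preserves the order of the ends, so no jumps occur in Lemma A.2. Differentiation therefore replaces each factor $Y^a$ in turn by $F_a(G_*^a+Y^a)-F_a(G_*^a)$. This is an integral of products of between $1$ and $q$ factors $Y^a$, with coefficients analytic and bounded on $|a|\le r_1$. Cauchy's estimate gives

$$(n+1)m_{k,n+1}\le Ck\sum_{j=1}^q\sum_{n'=0}^nr_1^{-n'}m_{k-1+j,\,n-n'}.\tag{B1}$$

Let $y$ solve

$$y'=\frac C{1-a/r_1}\sum_{j=1}^qy^j,\qquad y(0)=\delta.$$

Fix $\delta\le\delta_0$ so small that $y\le1$ on $[0,r_2]$. The Taylor coefficients of $y$ are nonnegative, so its series converges at $r_2$, and $[a^n]y\le r_2^{-n}$. The coefficients of the powers $y^k$ satisfy Eq. (B1) with equality.

Proposition A.1, together with the trivial bound $2^k$ for $k<\delta^{-A}$, gives $m_{k,0}\le C_\delta\delta^k$ for all $k\le\delta^AN$. Induction on $n$ then gives

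$$m_{k,n}\le C_\delta\,[a^n]y^k\qquad\text{whenever }k+(q-1)n\le\delta^AN.$$

By Eq. (3), $\langle\mathcal G^a(\frac12,0)\rangle=\int e^{a\omega}dW$. The case $k=1$ and the bound on $G_*^a$ therefore imply, for some $c_1>0$,

$$\int\omega^n\,dW\le C\,n!\,r_2^{-n}\qquad(n\le c_1N).$$

If $c_b$ is small enough, the terms with $n>c_1N$ in the series of $\cosh(b\omega/2)$ sum to at most one for $|\omega|\le c_bN$. Hence

$$\int_{|\omega|\le c_bN}\cosh(b\omega/2)\,dW\le1+C\sum_n(b/2r_2)^n,$$

which is bounded independently of $N$. $\square$

## Appendix C: The width of the strip

We prove Proposition 1, and may assume $\tau_*<\infty$.

*Divergence at the edge.* We first show that $G_*(-\tau)$ is unbounded as $\tau\uparrow\tau_*$. Suppose not, and use units $\beta=1$. The kernels $G_*^a$ of Appendix B are then uniformly bounded for $0\le a<\beta_*/2$. They solve a polynomial differential equation in the Banach space of bounded kernels, so they continue analytically past $a=\beta_*/2$. In particular, $G_*(\frac12+a)$ is analytic at that point.

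This contradicts Landau's theorem that the Laplace transform of a positive measure is singular at its abscissa of convergence [20]. The same argument excludes $\tau_*=0$, because $G_*\le1$ on $[0,\beta]$.

*A differential inequality.* Restore $\beta$. For $0\le\tau<\tau_*$, put

$$U_p(\tau)=\tfrac12\big[G_*(\tau)^p+G_*(-\tau)^p\big].$$

This is the integral of $\cosh\omega\tau$ against the $p$-fold convolution of $\mu$. It is increasing, and $U_p(0)=1$.

Equation (7) continues analytically to $|\tau|<\tau_*$. Subtract it at $-\tau$ from itself at $\tau$, and substitute $u\to\beta-u$ in the integral from $-\tau$ to $\beta$. By $G_*(\beta-u)=G_*(u)$, the integrals over $[\tau,\beta]$ cancel, leaving

$$U_1'(\tau)=4J^2\int_0^\tau U_{q-1}(\tau-u)U_1(u)\,du.$$

Differentiating and using monotonicity gives $U_1''\le4J^2U_{q-1}U_1$.

Write $U_1=\cosh\phi$ with $\phi\ge0$. Cauchy–Schwarz gives $G_*(\tau)G_*(-\tau)\ge1$, so both values lie in $[e^{-\phi},e^\phi]$. By convexity, $U_{q-1}\le\cosh((q-1)\phi)$. Multiplying the inequality for $U_1''$ by $U_1'$ and integrating gives

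$$U_1'^{\,2}\le4J^2\cosh((q-1)\phi)\,(U_1^2-1).$$

Equivalently, $\phi'\le2J\sqrt{\cosh((q-1)\phi)}$. Since $\phi$ diverges at $\tau_*$ and $\cosh x<e^x$ for $x>0$,

$$\tau_*\ge\frac1{2(q-1)J}\int_0^\infty\frac{dx}{\sqrt{\cosh x}}>\frac1{(q-1)J}.\qquad\square$$

## Appendix D: Local energies and the unregularized OTOC

*Local energies.* The commutator $[H,\gamma_a]$ is $2J_N\sum_{E\ni a}g_E$ times unitary monomials, and $J_N^2\binom{N-1}{q-1}\le J^2$. Integrate the two couplings in $Z\nu_a^2$ by parts. Contracting them with each other contributes at most $4J^2\,\mathbb EZ$. By Hölder's inequality, contracting both with $e^{-\beta H}$ contributes at most $4\beta^2J^4\,\mathbb EZ$. Hence

$$\Phi(\nu_a^2)\le4J^2+4\beta^2J^4.$$

*Spectral transfer.* We adapt the frequency splitting of Ref. [5] so that it needs only thermal local energies. Let $\|X\|_\rho^2=\operatorname{Tr}\rho X^\dagger X$. For a probe $X$ with thermal local energy at most $\nu$, put $X_\Omega=\int k_\Omega(s)X(s)\,ds$, where $k_\Omega\propto[\sin(\Omega s/4)/s]^4$ is a probability density. Then $X_\Omega$ is a contraction with frequencies in $[-\Omega,\Omega]$, and

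$$\|X-X_\Omega\|_\rho\le C\nu/\Omega,\qquad\|\rho^{-1/2}X_\Omega\rho^{1/2}\|_\infty\le e^{\beta\Omega/2}.$$

The first bound uses $\|X(s)-X\|_\rho\le\nu|s|$. The second holds because $X_\Omega(z)$ has exponential type $\Omega$ and is bounded by one on the real axis.

For two such probes $X$ and $X'$, these bounds give

$$\|XX'-X_{\Omega_2}X'_{\Omega_1}\|_\rho\le C\nu\big(\Omega_1^{-1}+e^{\beta\Omega_1/2}\Omega_2^{-1}\big)=:\varepsilon.$$

Apply this to both products in $K_{ij}(t)$. The part of $K_{ij}(t)$ at frequencies above $\Omega_1+\Omega_2$ then has $\rho$-norm at most $2\varepsilon$.

After symmetrization in the energy basis, a transition of frequency $\omega$ carries $\cosh(\beta\omega/2)$ times as much weight in $C^{\rm u}$ as in $C^{\rm r}$. Thus, for all $t$,

$$C^{\rm u}_{ij}(t)\le\cosh\frac{\beta(\Omega_1+\Omega_2)}2\;C^{\rm r}_{ij}(t)+4\varepsilon^2.$$

Choose $\Omega_1$ and then $\Omega_2$ so that $4\varepsilon^2\le c/2$. On the event $\nu_i,\nu_j\le\nu$, the inequality $C^{\rm u}_{ij}(t)\ge c$ then forces $C^{\rm r}_{ij}(t)$ above a positive threshold depending only on $c$ and $\beta\nu$. $\square$
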